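\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\OU}{\mathsf{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\bar\delta}

\begin{document}

\title{On Gaussian MACs with an Imperfect Feedback Link: Ozarow's Sum Capacity Requires Two Noiseless Links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the two-user Gaussian multiple access channel (MAC) attains Ozarow's feedback sum capacity only if both transmitters have noiseless feedback. If one link is absent, or carries Gaussian noise of any positive variance, then the sum capacity is strictly smaller at all positive powers, even when the other link is perfect. The cut-set and dependence-balance bounds do not detect this loss. The loss persists for variable-length feedback codes with termination at every error probability, and in the presence of an omniscient helper of small positive rate. The proof runs four coupled copies of one encoder against a single codeword of the other, and compares the copies through their Hermite expansions.
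\end{abstract}

\section{Introduction}

\subsection{Background and Related Works}

Feedback lets the transmitters of a MAC correlate their inputs, and this can enlarge the capacity region \cite{GW,CL}. For the two-user Gaussian MAC with noiseless feedback to both transmitters, Ozarow \cite{Oz} found the capacity region and showed that it meets the cut-set bound.

Truong and Tan \cite{TT} studied this channel with variable-length codes and a non-vanishing error probability $\eps$, following Polyanskiy, Poor and Verd\'u \cite{PPV}. They treated two extremes. If the transmitters learn only when to stop, the $\eps$-capacity region is the no-feedback region scaled by $1/(1-\eps)$. If both see every output, as in variable-length feedback with termination (VLFT), it is Ozarow's region scaled by the same factor. Point-to-point variable-length coding is now understood to second order \cite{Ya}. For the MAC, however, a first-order question lies between the two extremes: how much feedback does the full gain require?

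Ozarow's scheme uses both links, since each transmitter subtracts the receiver's current estimate from its signal. This does not show that both are needed. Carleial \cite{Ca} and Willems and van der Meulen \cite{WM} proved that the Cover--Leung region is achievable with feedback to only one transmitter. Hence one link is as good as two for the binary adder channel, and for the rest of Willems's class \cite{Wi}. Van der Meulen asked whether the Cover--Leung region is the capacity region with one link. Lapidoth and Wigger \cite{LW}, who recount this history, showed that it is not for the Gaussian MAC. They also showed that noisy feedback always helps, and that Ozarow's region is approached as the feedback noises vanish.

The closest work on converses uses the dependence balance of Hekstra and Willems \cite{HW}. Gastpar and Kramer \cite{GK} and Tandon and Ulukus \cite{TU} improved the cut-set bound in this way when both links are noisy. If one link is noiseless, Ozarow's optimal input satisfies the dependence-balance constraint, and no loss follows. To our knowledge, no upper bound below Ozarow's sum capacity has been proved in that case, even when the second link is missing altogether.

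\subsection{Main Contributions}

We prove that one noiseless link is never enough. Together with \cite{Oz}, this determines exactly which Gaussian feedback links support Ozarow's sum capacity: both must be noiseless.

The result follows from a bound that holds for arbitrary codes conditioned on correct decoding. It therefore also covers the VLFT formalism of \cite{TT} at every $\eps$, and gives an exponential strong converse at a rate below Ozarow's.

The main new ingredient is a way to exploit the \emph{absence} of feedback. If transmitter~2 does not react to the output, then its codeword can be presented to several copies of transmitter~1 with coupled noises. The output of one copy can even be recycled as the input of another. We show that an optimal code would force an identity among four such copies, and that this identity is impossible.

\subsection{Paper Organization}

Section~\ref{sec:model} gives the model and the results. Section~\ref{sec:reduce} shows that a nearly optimal code yields a system in which transmitter~2 uses no feedback. Section~\ref{sec:open} shows that such a system cannot exist, and completes the proofs. Section~\ref{sec:conclusion} lists open questions. One technical lemma is proved in the Appendix.

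\section{Gaussian MAC with an Imperfect Feedback Link}\label{sec:model}

\subsection{Notation, Channel Model and Definitions}

\subsubsection{Notation}
Logarithms are natural, and $\C(x):=\frac12\log(1+x)$. The standard normal density and distribution function are $\phi$ and $\Phi$. A random sequence is \emph{white} if it is i.i.d.\ $\cN(0,1)$. We drop the superscript from a whole sequence $A^n$, and write $|A|$ for its Euclidean norm. For random sequences of length $n$, put
\[
\langle A,B\rangle:=\frac1n\sum_{t=1}^n\E[A_tB_t],\qquad \|A\|^2:=\langle A,A\rangle .
\]
Limits are taken along a sequence of codes or systems. We write $A\approx B$ if $\|A-B\|\to0$, and $o(n)$ for a quantity whose ratio to $n$ tends to zero.

\subsubsection{Channel Model}
The channel is
\begin{equation}
Y_t=X_{1t}+X_{2t}+Z_t ,
\end{equation}
where $Z$ is white. Transmitter~2 observes $Y_t+S_t$, where $S$ is i.i.d.\ $\cN(0,\nu)$ with $\nu>0$ and is independent of $Z$. Transmitter~1 observes both $Y_t$ and $S_t$. The receiver observes only $Y_t$.

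Fix powers $P_1,P_2>0$. Let $\rho$ be the unique number in $(0,1)$ such that, with
\begin{align*}
Q_j&:=P_j(1-\rho^2),\qquad a_j:=\sqrt{1+Q_j},\\
\sigma^2&:=1+P_1+P_2+2\rho\sqrt{P_1P_2},
\end{align*}
we have $\sigma=a_1a_2$. Ozarow's sum capacity is $C^*:=\log\sigma$ \cite{Oz}. We also use
\[
\beta_1:=\rho\sqrt{P_1/P_2},\quad \beta_2:=\rho\sqrt{P_2/P_1},\quad b_j:=1+\beta_j,
\]
and $\delta:=\rho^2$, $\bd:=1-\delta$. Since $\sigma^2=a_1^2+b_1^2P_2$, the equation $\sigma=a_1a_2$ gives
\begin{equation}\label{eq:corner}
b_1/a_1=\sqrt{\bd}.
\end{equation}

\subsubsection{Basic Definitions}

\begin{definition}\label{def:vlft}
An $(M_1,M_2,N,P_1,P_2,\eps)$ VLFT code with link noise $\nu$ consists of the following.
\begin{enumerate}
\item Common randomness $U$, and messages $W_j$ uniform on $\{1,\dots,M_j\}$. The variables $U,W_1,W_2,S,Z$ are independent.
\item Encoders
\begin{align*}
X_{1t}&=f^{(1)}_t(U,W_1,Y^{t-1},S^{t-1}),\\
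X_{2t}&=f^{(2)}_t(U,W_2,Y^{t-1}+S^{t-1}).
\end{align*}
\item A stopping time $\tau$ of the filtration generated by $(U,W_1,W_2,Y^t,S^t)$, with $\E[\tau]\le N$ and $\E[\sum_{t\le\tau}X_{jt}^2]\le NP_j$ for $j=1,2$.
\item A decoder that depends on $(U,\tau,Y^\tau)$. The event $\cD$ that both messages are decoded correctly satisfies $\PP(\cD)\ge1-\eps$.
\end{enumerate}
\end{definition}

A fixed-length code is the case $\tau=N$. Apart from the feedback signals, every VLFT code in the sense of \cite{TT} meets these requirements.

\begin{definition}
An \emph{assisted code} has encoders and a decoder as in Definition~\ref{def:vlft}, with two changes. All three may also depend on a helper message $\Gamma$ that takes $M_0$ values. Moreover, $\Gamma$ and the length $\tau\in\{0,1,\dots\}$ may be arbitrary functions of $(U,W_1,W_2,S^\infty,Z^\infty)$.
\end{definition}

\subsection{Main Results and Discussions}

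The first theorem concerns the usual model of imperfect feedback \cite{LW}. Transmitter $j$ either has no link or observes $Y_t+S_{jt}$. The pairs $(S_{1t},S_{2t})$ are i.i.d.\ centered Gaussian with any covariance matrix, and are independent of the messages and of $Z$. Codes have fixed length and vanishing average error probability.

\begin{theorem}\label{thm:iff}
For all $P_1,P_2>0$, the sum capacity equals $C^*$ if both links are present and noiseless. In every other case it is strictly smaller than $C^*$.
\end{theorem}

\begin{theorem}\label{thm:main}
For all $P_1,P_2,\nu>0$ there is a $\Delta>0$ with the following property. Let $n\ge1/\Delta$, and consider an assisted code such that $M_0\le e^{\Delta n}$, $\PP(\cD)\ge e^{-\Delta n}$ and
\[
\E[\tau\mid\cD]\le n,\qquad
\E\Big[\sum_{t\le\tau}X_{jt}^2\Bigm|\cD\Big]\le nP_j,\quad j=1,2 .
\]
Then
\begin{equation}
\log M_1M_2\le n(C^*-\Delta).
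\end{equation}
\end{theorem}

\begin{corollary}\label{cor:eps}
Let $\Delta$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(a)] For every $\eps\in[0,1)$, VLFT codes with link noise $\nu$ satisfy
\[
\limsup_{N\to\infty}\frac{\log M_1M_2}{N}\le\frac{C^*-\Delta}{1-\eps}.
\]
\item[(b)] Consider a code of fixed length $n\ge1/\Delta$ with $|X_j|^2\le nP_j$ almost surely for $j=1,2$. If its sum rate exceeds $C^*-\Delta$, then $\PP(\cD)<e^{-\Delta n}$.
\end{enumerate}
\end{corollary}

We make several remarks on these results.

\begin{enumerate}
\item With two noiseless links, the optimal value of the limit in Corollary~\ref{cor:eps}(a) is $C^*/(1-\eps)$ for $0<\eps<1$ \cite{TT}. So variable length, termination and a tolerance for errors do not replace the second link.

\item The helper can carry any digital feedback or conferencing messages of total size at most $\Delta n$ nats. These do not close the gap either.

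\item At correlation $\rho$, Gaussian inputs satisfy $I(X_1;X_2)=I(X_1;X_2|Y)$. Conditioning also on $Y+S$ changes nothing. This is why dependence balance gives no loss here.

\item The idea of the proof is as follows. Suppose that transmitter~2 has no link and that $C^*$ is achieved. Transmitter~1 sees $X_2+Z$, an observation of $X_2$ at signal-to-noise ratio (SNR) factor $1$. Its input $X_1/\beta_1$ must be an unbiased prediction of $X_2$, with an error that past outputs do not reveal. The output must itself look like a memoryless Gaussian observation of $X_2$, at SNR factor $\bd$. Combined with a fresh observation at SNR factor $\delta$, it can therefore drive a second copy of transmitter~1. The two copies make uncorrelated errors, and their average is as accurate as the rate of transmitter~2 permits. This construction can be carried out in two orders, and both results are optimal, so they must agree. A Hermite expansion shows that they cannot.

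\item Several ideas come from earlier work. Conditioning on correct decoding is a standard change of measure; see \cite{TW}. The removal of the noisy link is a form of the G\'acs--K\"orner principle that a noisy pair has no common part \cite{GaK}. Copies of random variables are used in converses in \cite{ZY,GN}. For relay channels, \cite{WO,EGN} prove that the cut-set bound is loose by other arguments.

\item The proof is by contradiction, and we do not evaluate $\Delta$. By \cite{LW}, it must tend to zero with $\nu$.
\end{enumerate}

\section{Reduction to an Open-Loop System}\label{sec:reduce}

\subsection{Preliminaries}

For a sequence $A$ of length $n$ and side information $\cA$, let $D_c(A|\cA)$ be the average divergence of the conditional law of $A$ from the i.i.d.\ $\cN(0,c)$ law. Thus
\begin{equation}\label{eq:div}
D_c(A|\cA)=\frac n2\log2\pi c+\frac{\E|A|^2}{2c}-h(A|\cA).
\end{equation}
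We call $A$ \emph{nearly white with variance $c$ given $\cA$} if $D_c(A|\cA)=o(n)$.

We often use the following fact. If $B_t-A_t$ is a function of $(\cA,A^{t-1})$ for each $t$, then $A$ and $B$ determine each other given $\cA$, and $h(A|\cA)=h(B|\cA)$.

\begin{lemma}[Whitening \cite{Ta}]\label{lem:white}
Let $D_c(A|\cA)<\infty$. Let $F_t$ be the distribution function of $A_t$ given $(\cA,A^{t-1})$, and put $\bar A_t:=\Phi^{-1}(F_t(A_t))$. Then $\bar A_t$ is standard normal and independent of $(\cA,A^{t-1})$. Moreover, $A_t=F_t^{-1}(\Phi(\bar A_t))$ almost surely, and
\[
\E|A-\sqrt c\,\bar A|^2\le2c\,D_c(A|\cA).
\]
\end{lemma}

The inequality is Talagrand's one-dimensional transportation inequality, summed by the chain rule. With \eqref{eq:div}, it shows that $A$ is nearly white with variance $c$ given $\cA$ if and only if $\|A\|^2\to c$ and $h(A|\cA)\ge\frac n2\log2\pi ec-o(n)$.

\begin{lemma}[Hypercontractivity \cite{Ne}, in entropic form \cite{CC}]\label{lem:hyper}
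Let $\gamma$ be the law of $n$ i.i.d.\ Gaussian pairs with correlation $r\in[0,1)$, and let $\gamma_1,\gamma_2$ be its two marginals on $\mathbb R^n$. Every law $\mu$ on $\mathbb R^n\times\mathbb R^n$, with marginals $\mu_1,\mu_2$, satisfies
\[
D(\mu_1\|\gamma_1)+D(\mu_2\|\gamma_2)\le(1+r)D(\mu\|\gamma).
\]
\end{lemma}

\subsection{Structure of Nearly Optimal Codes}

The \emph{nominal law} of $(W_1,W_2,S,Z)$ is the product law in Definition~\ref{def:vlft}. Define
\[
V_1:=Y-b_1X_2,\qquad V_2:=Y-b_2X_1 .
\]

\begin{lemma}\label{lem:struct}
Suppose that Theorem~\ref{thm:main} fails. Then there is a sequence of lengths $n$, of encoders as in Definition~\ref{def:vlft} with no common randomness, and of laws of $(W_1,W_2,S^n,Z^n)$, such that:
\begin{enumerate}
\item[(C1)] The divergence of this law from the nominal law is $o(n)$.
\item[(C2)] $I(S;Y|W_1,W_2)=o(n)$.
\item[(C3)] $D_{\sigma^2}(Y)$, $D_{a_1^2}(V_1|W_2,S)$ and $D_{a_2^2}(V_2|W_1,S)$ are $o(n)$.
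\item[(C4)] $\|X_j\|^2\to P_j$ for $j=1,2$, and $\langle X_1,X_2\rangle\to\rho\sqrt{P_1P_2}$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Take codes that violate the theorem for $\Delta=1,\frac12,\frac13,\dots$. Then $n\to\infty$, both $\log M_0$ and $\log\PP(\cD)$ are $o(n)$, and
\begin{equation}\label{eq:rate}
\log M_1M_2\ge nC^*-o(n).
\end{equation}
All expectations and entropies in this proof are conditioned on $\cD$. Let $\Theta:=(U,\Gamma,\tau)$.

\emph{Step 1: Conditioning on $\Theta$.}
Fix a value $\theta=(u,g,\ell)$ of $\Theta$. The encoders and the decoder are then deterministic. The law of $(W_1,W_2,S^\ell,Z^\ell)$ has density at most $1/\pi(\theta)$ with respect to the nominal law, where
\[
\pi(\theta):=\PP(\cD,\ \Gamma=g,\ \tau=\ell\mid U=u).
\]
So its divergence $d(\theta)$ from the nominal law is at most $\log(1/\pi(\theta))$. By Jensen's inequality and the entropy bound for a nonnegative integer variable of mean at most $n$,
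\begin{align}
\E\,d(\Theta)&\le\log\frac1{\PP(\cD)}+H(\Gamma,\tau|U)\notag\\
&\le\log\frac{M_0}{\PP(\cD)}+\log(n+1)+1=o(n).\label{eq:d}
\end{align}

Given $\theta$, the messages are functions of $Y=Y^\ell$. Hence
\begin{align*}
H(W_1,W_2)&=h(Y)-I(S;Y|W_1,W_2)-h(Z|W_1,W_2,S),\\
H(W_1|W_2,S)&=h(V_1|W_2,S)-h(Z|W_1,W_2,S),
\end{align*}
and similarly with the two users exchanged. The chain rule for divergence shows that $d(\theta)$ is at least each of
\begin{gather*}
\log M_1M_2-H(W_1,W_2)+D_1(Z|W_1,W_2,S),\\
\log M_1-H(W_1|W_2,S)+D_1(Z|W_1,W_2,S),
\end{gather*}
and at least the corresponding quantity for user~2. Define the nonnegative slacks
\begin{gather*}
s_0:=D_{\sigma^2}(Y)+I(S;Y|W_1,W_2),\\
s_1:=D_{a_1^2}(V_1|W_2,S),\qquad s_2:=D_{a_2^2}(V_2|W_1,S).
\end{gather*}
Using \eqref{eq:div}, we obtain for the given $\theta$
\begin{align}
\log M_1M_2+s_0&\le\ell\log\sigma+\frac{\E|Y|^2}{2\sigma^2}-\frac{\E|Z|^2}2+d,\label{eq:f0}\\
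\log M_j+s_j&\le\ell\log a_j+\frac{\E|V_j|^2}{2a_j^2}-\frac{\E|Z|^2}2+d.\label{eq:fj}
\end{align}

\emph{Step 2: Averaging over $\Theta$.}
Let $\bar Z$ be the whitening of $Z$ given $(\Theta,W_1,W_2,S)$. Then $\bar Z_t$ is independent of the inputs at time $t$, and $\E|Z-\bar Z|^2=o(n)$ by \eqref{eq:d}. For any fixed linear combination $L$ of $X_1$ and $X_2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:orth}
\E|L+Z|^2=\E|L|^2+\E\tau+o(n).
\end{equation}
Put $\alpha:=\E\tau/n\le1$ and $K_{ij}:=\frac1n\E\sum_{t\le\tau}X_{it}X_{jt}$, so that $K_{jj}\le P_j$. Let $\omega(x):=\frac12(\log x+1/x-1)$, which is positive for $x>1$. Averaging \eqref{eq:f0} and \eqref{eq:fj} gives, up to $o(1)$ terms,
\begin{align*}
\frac{\log M_1M_2+\E s_0}n&\le\alpha\,\omega(\sigma^2)+\frac{K_{11}+2K_{12}+K_{22}}{2\sigma^2},\\
\frac{\log M_1+\E s_1}n&\le\alpha\,\omega(a_1^2)+\frac{K_{11}-2\beta_1K_{12}+\beta_1^2K_{22}}{2a_1^2},\\
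\frac{\log M_2+\E s_2}n&\le\alpha\,\omega(a_2^2)+\frac{K_{22}-2\beta_2K_{12}+\beta_2^2K_{11}}{2a_2^2}.
\end{align*}

Add these with weights $\lambda$, $1-\lambda$, $1-\lambda$, where $\lambda\in(0,1)$ solves
\[
\lambda/\sigma^2=(1-\lambda)\big(\beta_1/a_1^2+\beta_2/a_2^2\big).
\]
The terms in $K_{12}$ cancel. The resulting right side is linear in $\alpha,K_{11},K_{22}$, with positive coefficients. To evaluate it at $(1,P_1,P_2)$ we may set $K_{12}=\rho\sqrt{P_1P_2}$, which gives
\[
\lambda\log\sigma+(1-\lambda)\log a_1a_2=C^*.
\]
Comparison with \eqref{eq:rate} shows that $\alpha\to1$ and $\E[s_0+s_1+s_2]=o(n)$.

\emph{Step 3: Selecting $\theta$.}
We have shown that $\E[d+s_0+s_1+s_2]/\E\tau\to0$. So for each code we can choose a value $\theta$ with $\ell\ge1$, in such a way that $(d+s_0+s_1+s_2)/\ell\to0$. Fix these values and rename $\ell$ as $n$. This gives (C1)--(C3).

By Lemma~\ref{lem:white}, $\|Y\|^2\to\sigma^2$ and $\|V_j\|^2\to a_j^2$. In particular, $\|X_1\|$ and $\|X_2\|$ are bounded, so \eqref{eq:orth} applies again. It yields
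\begin{gather*}
\|X_1+X_2\|^2\to\sigma^2-1,\\
\|X_1-\beta_1X_2\|^2\to Q_1,\qquad\|X_2-\beta_2X_1\|^2\to Q_2 .
\end{gather*}
No two of these three linear forms are proportional, so their norms determine the Gram matrix of $(X_1,X_2)$. The matrix in (C4) satisfies all three equations.
\end{IEEEproof}

\subsection{Removing the Noisy Link}

By (C2), the feedback noise leaves almost no trace in the output. The next lemma turns this into a statement about $X_2$.

\begin{lemma}\label{lem:pred}
Under (C1)--(C4), the sequence $\hat X_t:=\E[X_{2t}\mid W_2,Y^{t-1}]$ satisfies $\hat X\approx X_2$.
\end{lemma}

The proof is in the Appendix. Thus $X_2$ is computed from the noisy feedback, and it is also nearly computable from the clean output. We show that it must then be almost non-adaptive.

\begin{definition}
An \emph{open-loop system} of length $n$ consists of random variables $\Omega$, $\Lambda$, $Z^n$, a sequence $X^n$ that is a function of $\Lambda$, and a recursion
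\[
X_{1t}=f_t(\Omega,Y^{t-1}),\qquad Y_t=X_{1t}+X_t+Z_t .
\]
A sequence of such systems is \emph{tight} if:
\begin{enumerate}
\item[(T1)] $I(\Omega;\Lambda)=o(n)$, and $Z$ is nearly white with variance $1$ given $(\Omega,\Lambda)$.
\item[(T2)] $V:=Y-b_1X$ is nearly white with variance $a_1^2$ given $\Lambda$.
\item[(T3)] $I(\Lambda;Y|\Omega)\ge n\C(Q_2)-o(n)$.
\item[(T4)] $\|X_1\|^2\to P_1$, $\|X\|^2\to P_2$ and $\langle X_1,X\rangle\to\rho\sqrt{P_1P_2}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:open}
If Theorem~\ref{thm:main} fails, then a tight sequence of open-loop systems exists.
\end{lemma}

\begin{IEEEproof}
Take the sequence from Lemma~\ref{lem:struct}. Fix $\kappa>0$, let $G$ be white and independent of everything else, and put
\[
X:=X_2+\sqrt\kappa\,G,\qquad \mathcal I:=I(X;X_2|W_2)<\infty .
\]

\emph{Step 1: $\mathcal I=o(n)$.}
Let $\hat V:=Y-b_1\hat X$ and $V':=V_1+S$. Given $W_2$, the sequence $\hat V$ is in bijection with $Y$, and $V'$ is in bijection with the feedback $Y+S$. In particular, $X_2$ is a function of $(W_2,V')$.

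The pair $(\hat V,V')$ is a causal shift of $(Y,Y+S)$. Hence
\[
h(\hat V,V'|W_2)=h(S|W_2)+h(V_1|W_2,S),
\]
and by (C1) and (C3) this equals $\frac n2\log((2\pi e)^2\nu a_1^2)+o(n)$. Lemma~\ref{lem:pred} gives $\|\hat V\|^2\to a_1^2$ and $\|V'-\hat V\|^2\to\nu$.

Let $\gamma$ be the law of $n$ i.i.d.\ pairs $(A,A+A')$, with independent $A\sim\cN(0,a_1^2)$ and $A'\sim\cN(0,\nu)$. The entropy and moment estimates above show that the law of $(\hat V,V')$ given $W_2$ has average divergence $o(n)$ from $\gamma$. The correlation under $\gamma$ is $r=a_1/\sqrt{a_1^2+\nu}<1$.

Apply Lemma~\ref{lem:hyper} to the law of $(\hat V,V')$ given $(W_2,X)$, and average. This gives
\begin{multline*}
I(X;\hat V|W_2)+I(X;V'|W_2)\\
\le(1+r)\,I(X;\hat V,V'|W_2)+o(n).
\end{multline*}
The last two mutual informations both equal $\mathcal I$. The first equals
\[
\mathcal I-I(X;X_2|W_2,Y)\ge\mathcal I-n\,\C\big(\|X_2-\hat X\|^2/\kappa\big),
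\]
which is $\mathcal I-o(n)$. Therefore $(1-r)\mathcal I=o(n)$.

\emph{Step 2: The system.}
Step~1 holds for each fixed $\kappa$. We may thus let $\kappa\to0$ slowly enough that $\mathcal I=o(n)$ still holds. Put
\[
\Omega:=(W_1,S),\quad\Lambda:=(W_2,X),\quad Z':=Z-\sqrt\kappa\,G .
\]
Then $Y=X_1+X+Z'$, and this is an open-loop system with noise $Z'$. Since $X\approx X_2$, we have (T4), as well as $\|Z'\|^2\to1$ and $\|V\|^2\to a_1^2$.

Given $X_2$, the sequence $X$ is independent of $(\Omega,W_2,Y)$. So $I(X;\Omega,Y|W_2)\le\mathcal I$, and consequently
\begin{align*}
I(\Omega;\Lambda)&\le I(W_1,S;W_2)+\mathcal I,\\
h(Z'|\Omega,\Lambda)&=h(Y|\Omega,\Lambda)\ge h(Z|W_1,W_2,S)-\mathcal I,\\
h(V|\Lambda)&=h(Y|\Lambda)\ge h(V_1|W_2,S)-\mathcal I .
\end{align*}
With (C1) and (C3), these prove (T1) and (T2). Finally,
\[
I(\Lambda;Y|\Omega)=h(V_2|W_1,S)-h(Z'|\Omega,\Lambda)=n\log a_2+o(n),
\]
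which is (T3).
\end{IEEEproof}

\section{Converse Proof for Open-Loop Systems}\label{sec:open}

We assume in this section that a tight sequence exists, and we derive a contradiction.

\subsection{Coupled Runs and a Prediction Bound}

Let $\bar Z$ be the whitening of $Z$ given $(\Omega,\Lambda)$, and let $\bar V$ be the whitening of $V$ given $\Lambda$. Then $Z\approx\bar Z$ and $V\approx a_1\bar V$. Also, $\bar V$ is white and independent of $\Lambda$, and $\bar V_t$ is a function of $(\Lambda,Y^t)$. By \eqref{eq:corner},
\begin{equation}\label{eq:recycle}
Y/a_1\approx\sqrt{\bd}\,X+\bar V .
\end{equation}

Define the \emph{prediction error}
\[
\xi:=X_1/\beta_1-X .
\]
Its $t$-th entry is a function of $(\Omega,\Lambda,\bar Z^{t-1})$. By (T4),
\begin{equation}\label{eq:xi}
\langle\xi,X\rangle\to0,\qquad\|\xi\|^2\to Q_2/\delta .
\end{equation}
Moreover, $\beta_1\xi=V-Z\approx a_1\bar V-\bar Z$. Each of $\bar V_t$ and $\bar Z_t$ is independent of $(\Lambda,Y^{t-1})$, so
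\begin{equation}\label{eq:hidden}
\big(\E[\xi_t\mid\Lambda,Y^{t-1}]\big)_{t\le n}\approx0 .
\end{equation}

A \emph{run} is a copy of the system that uses the same $\Lambda$. It is specified by a \emph{seed} $\Omega'$, drawn from the law of $\Omega$ given $\Lambda$, and by a white \emph{driving sequence} $\Xi$ that is independent of $(\Lambda,\Omega')$. The noise of the run is obtained from $\Xi$ by inverting the whitening map. Each run, jointly with $\Lambda$, has the law of the original system, with $\Xi$ in the role of $\bar Z$. All runs share the same $X$. This is where the absence of feedback is used.

We couple $m$ runs as follows, and mark run $i$ by the superscript $(i)$. The seeds are conditionally independent given $\Lambda$. Let $G_0,\dots,G_k$ and $H_1,\dots,H_m$ be independent white sequences, independent of $\Lambda$ and the seeds. Given weights $\gamma_0,\dots,\gamma_k\ge0$, define the \emph{base observations}
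\[
B_j:=\sqrt{\gamma_j}\,X+G_j .
\]
Run $i$ is driven by
\[
\Xi^{(i)}:=\sqrt{1-\kappa}\;\Xi_0^{(i)}+\sqrt\kappa\,H_i ,
\]
where, for fixed real coefficients $c_{ij}$ and $c'_{il}$,
\[
\Xi_0^{(i)}:=\sum_jc_{ij}G_j+\sum_{l<i}c'_{il}\bar V^{(l)} .
\]
We require that $\Xi_0^{(i)}$ be white given $\Lambda$, and that
\begin{equation}\label{eq:gain}
\sum_jc_{ij}\sqrt{\gamma_j}+\sqrt{\bd}\sum_{l<i}c'_{il}=1 .
\end{equation}
The parameter $\kappa\in(0,1)$ tends to zero, but so slowly that
\begin{equation}\label{eq:kappa}
\|Z-\bar Z\|+\|V-a_1\bar V\|=o(\sqrt\kappa).
\end{equation}

A \emph{predictor} is a sequence $\check X$ such that $\check X_t$ is a function of the seeds and of all the $B_j$ and $Y^{(i)}$ up to time $t-1$. For example, each $X+\xi^{(i)}=X_1^{(i)}/\beta_1$ is a predictor.

\begin{lemma}\label{lem:bound}
Let $\gamma:=\sum_j\gamma_j>0$. Every predictor satisfies
\[
\liminf\|X-\check X\|^2\ge Q_2/\gamma .
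\]
\end{lemma}

\begin{IEEEproof}
The seeds are conditionally independent given $\Lambda$. So together they carry at most $m\,I(\Omega;\Lambda)=o(n)$ nats about $\Lambda$. By (T3) applied to run~1,
\begin{equation}\label{eq:total}
I\big(\Lambda;(B_j)_j,(Y^{(i)})_i\bigm|\text{seeds}\big)\ge n\C(Q_2)-o(n).
\end{equation}
We expand the left side by the chain rule. At time $t$ we reveal first the vector $(B_{jt})_j$, and then $Y_t^{(1)},\dots,Y_t^{(m)}$ in order.

The vector $(G_{jt})_j$ is independent of $\Lambda$, the seeds and all earlier observations. By the Gaussian maximum-entropy bound, the term for $(B_{jt})_j$ is at most $\C(\gamma\,\E(X_t-\check X_t)^2)$. By concavity, these terms sum to at most $n\C(\gamma\|X-\check X\|^2)$.

It remains to show that each run contributes $o(n)$. Define
\[
L^{(i)}:=\sum_jc_{ij}B_j+\sum_{l<i}c'_{il}Y^{(l)}/a_1 .
\]
By \eqref{eq:corner} and \eqref{eq:gain}, the difference $L^{(i)}-X-\Xi_0^{(i)}$ is a fixed linear combination of the sequences $V^{(l)}/a_1-\bar V^{(l)}$. Using \eqref{eq:kappa} and $1-\sqrt{1-\kappa}\le\kappa$, we get
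\begin{equation}\label{eq:resid}
Y^{(i)}-X_1^{(i)}-L^{(i)}=\sqrt\kappa\,(H_i+R_i),\qquad\|R_i\|\to0 .
\end{equation}
Both $X_{1t}^{(i)}$ and $L_t^{(i)}$ are functions of the seeds and of the observations revealed before $Y_t^{(i)}$.

Now condition on these variables and on $\Lambda$. This fixes $\Xi_{0,t}^{(i)}$ and the past of run $i$, while $H_{it}$ remains standard normal. Let $p_t$ be the density of $Z_t$ given $(\Omega,\Lambda,Z^{t-1})$ in the original system, with the conditioning variables taken from run $i$. The whitening map carries $p_t$ to $\phi$ and is almost surely invertible. So the conditional density of $Y_t^{(i)}$ at its realized value is
\[
\frac{\phi(H_{it})}{\sqrt\kappa}\cdot\frac{p_t(Z_t^{(i)})}{\phi(\Xi_t^{(i)})}.
\]

The chain-rule term is at most the expected logarithm of the ratio of this density to any conditional density that does not involve $\Lambda$. We choose $\cN(X_{1t}^{(i)}+L_t^{(i)},\kappa)$. By \eqref{eq:resid}, the sum over $t$ is then at most
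\[
\frac n2\log2\pi e-h(Z|\Omega,\Lambda)+\frac n2\big(\|H_i+R_i\|^2-\|H_i\|^2\big),
\]
which is $o(n)$ by (T1). Hence \eqref{eq:total} gives $\C(\gamma\|X-\check X\|^2)\ge\C(Q_2)-o(1)$.
\end{IEEEproof}

\subsection{The Prediction Error Has Low Degree}

We recall the facts we need about Hermite expansions \cite{Ja}. Let $\psi(G)$ be a square-integrable function of a white sequence $G$, and possibly of side variables that are independent of $G$. It has an orthogonal decomposition $\psi=\sum_{k\ge0}\psi^{[k]}$ by total Hermite degree in $G$. For sequence-valued $\psi$ we decompose each entry, and we write $\psi^{[\ge L]}:=\sum_{k\ge L}\psi^{[k]}$.

Let $G'$ be white and independent of the rest, and let $0\le r\le1$. Then $\psi^{[k]}(\sqrt r\,G+\sqrt{1-r}\,G')$ has pure degree $k$ in $(G,G')$. Averaging over $G'$ gives
\[
\E_{G'}\,\psi(\sqrt r\,G+\sqrt{1-r}\,G')=\sum_kr^{k/2}\psi^{[k]}(G)=:(\OU_r\psi)(G).
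\]
If two white sequences $G,G''$ consist of i.i.d.\ Gaussian pairs with correlation $s$, then $\langle\psi(G),\psi(G'')\rangle=\sum_ks^k\|\psi^{[k]}\|^2$.

From now on, $\psi$ denotes the prediction error averaged over the seed:
\[
\psi(\Lambda,\bar Z):=\E[\xi\mid\Lambda,\bar Z].
\]
Its Hermite expansion is taken in the second argument.

\begin{lemma}\label{lem:degree}
We have $\xi\approx\psi(\Lambda,\bar Z)$. For every integer $L\ge2$,
\begin{equation}\label{eq:tail}
\limsup\|\psi^{[\ge L]}\|^2\le\frac{4Q_2}{\delta^2L}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Fix $r\in(0,1)$. Use the weights $(\gamma_0,\gamma_1,\gamma_2)=(1/r,0,0)$ and two runs with
\[
\Xi_0^{(i)}=\sqrt r\,G_0+\sqrt{1-r}\,G_i,\qquad i=1,2 .
\]
Condition \eqref{eq:gain} holds, and $\gamma=1/r$.

By \eqref{eq:xi}, each predictor $\delta(X+\xi^{(i)})$ has squared error tending to $\bd^2P_2+\delta Q_2=Q_2$. By the parallelogram law, their average has squared error
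\[
Q_2-\tfrac14\delta^2\|\xi^{(1)}-\xi^{(2)}\|^2+o(1).
\]
Lemma~\ref{lem:bound} therefore gives
\[
\limsup\|\xi^{(1)}-\xi^{(2)}\|^2\le4Q_2(1-r)/\delta^2 .
\]

The two seeds are conditionally independent given $\Lambda$, and the driving sequences have correlation $r(1-\kappa)\le r$. Hence
\[
\langle\xi^{(1)},\xi^{(2)}\rangle\le\sum_kr^k\|\psi^{[k]}\|^2 .
\]
Since $\|\xi\|^2=\|\xi-\psi\|^2+\sum_k\|\psi^{[k]}\|^2$, it follows that
\[
\limsup\Big(\|\xi-\psi\|^2+\sum_k(1-r^k)\|\psi^{[k]}\|^2\Big)\le\frac{2Q_2(1-r)}{\delta^2}.
\]
Letting $r\to1$ proves the first claim. For the second, take $r=1-1/L$, so that $1-r^k\ge\frac12$ for all $k\ge L$.
\end{IEEEproof}

We record three consequences. First, in any coupling of the above form,
\begin{equation}\label{eq:replace}
\xi^{(i)}\approx\psi(\Lambda,\Xi_0^{(i)}).
\end{equation}
Indeed, $\Xi^{(i)}$ and $\Xi_0^{(i)}$ have correlation $\sqrt{1-\kappa}\to1$, and \eqref{eq:tail} controls the high degrees. Second, \eqref{eq:hidden} implies
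\begin{equation}\label{eq:mean}
\psi^{[0]}=\E[\xi\mid\Lambda]\approx0 .
\end{equation}
Third, $\|\psi\|^2\to Q_2/\delta>0$, so \eqref{eq:tail} with a large fixed $L$ gives
\begin{equation}\label{eq:positive}
\liminf\sum_k\bd^{\,k}\|\psi^{[k]}\|^2>0 .
\end{equation}

\subsection{Four Runs}

\begin{lemma}\label{lem:none}
There is no tight sequence of open-loop systems.
\end{lemma}

\begin{IEEEproof}
Use the weights $(\gamma_0,\gamma_1,\gamma_2)=(\bd,\delta,\delta)$, so that $\gamma=1+\delta$. Take four runs with
\begin{align*}
\Xi_0^{(1)}&=\sqrt{\bd}\,G_0+\sqrt\delta\,G_1,&
\Xi_0^{(3)}&=\sqrt{\bd}\,\bar V^{(1)}+\sqrt\delta\,G_2,\\
\Xi_0^{(2)}&=\sqrt{\bd}\,G_0+\sqrt\delta\,G_2,&
\Xi_0^{(4)}&=\sqrt{\bd}\,\bar V^{(2)}+\sqrt\delta\,G_1 .
\end{align*}
Run~1 does not involve $G_2$, and run~2 does not involve $G_1$. So all four sequences are white given $\Lambda$. Condition \eqref{eq:gain} reads $\bd+\delta=1$ in each case. In view of \eqref{eq:recycle}, run~3 recycles the output of run~1, and run~4 recycles the output of run~2. Write $\psi_i:=\psi(\Lambda,\Xi_0^{(i)})$.

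\emph{Step 1: An identity.}
The variable $\xi_t^{(3)}$ is a function of $\Lambda$, of the outputs of run~1 before time $t$, and of $(\Omega^{(3)},G_2,H_3)$. The last triple is independent of run~1 given $\Lambda$. By \eqref{eq:hidden}, $\langle\xi^{(1)},\xi^{(3)}\rangle\to0$.

Together with \eqref{eq:xi}, this shows that the predictor
\[
\frac{2\delta}{1+\delta}\Big(X+\frac{\xi^{(1)}+\xi^{(3)}}2\Big)
\]
has squared error tending to
\[
\frac{\bd^2P_2+2\delta Q_2}{(1+\delta)^2}=\frac{Q_2}{1+\delta}.
\]
This is the lower bound of Lemma~\ref{lem:bound}. The same holds for the predictor formed from runs 2 and~4.

The average of the two predictors also obeys Lemma~\ref{lem:bound}. By the parallelogram law, their difference therefore tends to zero in norm. Using \eqref{eq:replace}, we conclude that
\begin{equation}\label{eq:identity}
\psi_1+\psi_3\approx\psi_2+\psi_4 .
\end{equation}

\emph{Step 2: A sequence that is not small.}
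Let $\cB:=(\Lambda,\Omega^{(1)},H_1)$, which is independent of $(G_0,G_1,G_2)$. Let $\cA:=(\cB,G_0,G_1)$, and define
\[
\eta:=\E[\psi_3\mid\cA]=(\OU_{\bd}\psi)(\Lambda,\bar V^{(1)}).
\]
Since $\bar V^{(1)}$ is white and independent of $\Lambda$, we have $\|\eta\|^2=\sum_k\bd^{\,k}\|\psi^{[k]}\|^2$. By \eqref{eq:positive},
\begin{equation}\label{eq:big}
\liminf\|\eta\|>0 .
\end{equation}

Run~1 is determined by $(\cB,\Xi_0^{(1)})$, and hence so is $\eta$. Let $\eta^{[k]}$ be the Hermite components of $\eta$ as a function of $\Xi_0^{(1)}$, with $\cB$ as a side variable. These are also its components by total degree in $(G_0,G_1)$.

\emph{Step 3: The low degrees of $\eta$ vanish.}
Take the conditional expectation of \eqref{eq:identity} given $(\cB,G_1)$. Each of $G_0$ and $\bar V^{(2)}$ is white and independent of $(\cB,G_1)$. Hence
\[
\E[\psi_1\mid\cB,G_1]=(\OU_\delta\psi)(\Lambda,G_1)=\E[\psi_4\mid\cB,G_1].
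\]
Also, $\E[\psi_2\mid\cB,G_1]=\psi^{[0]}\approx0$ by \eqref{eq:mean}. What remains of \eqref{eq:identity} is $\E[\eta\mid\cB,G_1]\approx0$, that is,
\begin{equation}\label{eq:low}
\sum_k\delta^k\|\eta^{[k]}\|^2\to0 .
\end{equation}

\emph{Step 4: The high degrees of $\eta$ are small.}
Conditioning \eqref{eq:identity} on $\cA$ gives
\[
\eta\approx\E[\psi_2\mid\cA]+\E[\psi_4\mid\cA]-\psi_1 .
\]
Fix $L\ge2$. In each of the three terms on the right, replace $\psi$ by $\psi':=\psi-\psi^{[\ge L]}$. This changes the right side by at most $3\|\psi^{[\ge L]}\|$ in norm. The terms arising from $\psi_1$ and $\psi_2$ then have total degree less than $L$ in $(G_0,G_1)$.

The remaining term is
\[
\zeta:=\E\big[\psi'(\Lambda,\sqrt{\bd}\,\bar V^{(2)}+\sqrt\delta\,G_1)\bigm|\cA\big].
\]
It has degree less than $L$ in $G_1$, because $\bar V^{(2)}$ does not involve $G_1$. Next consider its degree in $G_0$. With $(\Lambda,\Omega^{(2)},H_2,G_1)$ fixed, the integrand depends on $(G_0,G_2)$ only through $\sqrt{\bd}\,G_0+\sqrt\delta\,G_2$. Averaging over $G_2$ therefore applies $\OU_{\bd}$. The further average over $(\Omega^{(2)},H_2)$ is a contraction that preserves degree in $G_0$. So the part of $\zeta$ with degree at least $L$ in $G_0$ has norm at most $\bd^{\,L/2}\|\psi\|$.

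Every other part of $\zeta$ has total degree less than $2L$. By \eqref{eq:tail},
\begin{equation}\label{eq:high}
\limsup\|\eta^{[\ge2L]}\|\le\frac6\delta\sqrt{\frac{Q_2}L}+\bd^{\,L/2}\sqrt{\frac{Q_2}\delta}.
\end{equation}

\emph{Step 5: The contradiction.}
For every $L$,
\[
\|\eta\|^2\le\delta^{-2L}\sum_k\delta^k\|\eta^{[k]}\|^2+\|\eta^{[\ge2L]}\|^2 .
\]
Take the upper limit, apply \eqref{eq:low} and \eqref{eq:high}, and then let $L\to\infty$. We obtain $\|\eta\|\to0$, which contradicts \eqref{eq:big}.
\end{IEEEproof}

\subsection{Proofs of the Main Results}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Combine Lemmas~\ref{lem:open} and~\ref{lem:none}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:eps}]
For (a), put $n=N/(1-\eps)$ and $M_0=1$. Conditioning on $\cD$ increases the expectation of a nonnegative variable by a factor of at most $1/(1-\eps)$. Also, $1-\eps\ge e^{-\Delta n}$ for large $N$. So Theorem~\ref{thm:main} applies. For (b), the constraints hold almost surely, and hence they also hold given $\cD$.
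\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:iff}]
The case of two noiseless links is Ozarow's theorem \cite{Oz}. Otherwise, by symmetry, we may assume that link~2 is absent or noisy. If it is absent, we supply an independent noisy link that the code ignores.

Let $S$ be the noise on link~2, and let $\nu>0$ be its variance. The noise on link~1, if that link is present, is a multiple of $S$ plus an independent Gaussian sequence. Include that sequence in $U$. Transmitter~1 can then compute its feedback from $(U,Y,S)$, so the code satisfies Definition~\ref{def:vlft} with $\tau=N$. Letting $\eps\to0$ in Corollary~\ref{cor:eps}(a) bounds the sum capacity by $C^*-\Delta$.
\end{IEEEproof}

\section{Conclusion and Future Work}\label{sec:conclusion}

The Gaussian MAC reaches Ozarow's sum capacity only when both feedback links are noiseless. This holds for fixed-length and variable-length codes, and for any fixed error probability below one. The proof uses a constraint beyond the cut-set and dependence-balance bounds: a codeword that ignores the output is compatible with many coupled versions of the noise at once.

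We have not determined the size of the gap, nor the capacity region with one link. Our argument also leaves open whether a digital link of large but finite rate can replace the second noiseless link. In that setting the receiver knows the quantization error, so the reduction in Lemma~\ref{lem:open} does not apply.

\appendix[Proof of Lemma~\ref{lem:pred}]

By (C1) and (C2),
\[
I(S;Y|W_2)\le I(S;W_1|W_2)+I(S;Y|W_1,W_2)=o(n).
\]
Let $J$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Let $\mu$ be the law of $Y_J$ given $(J,W_2,S,Y^{J-1})$, and let $\mu'$ be its law given $(J,W_2,Y^{J-1})$. By the chain rule and (C3),
\begin{align*}
\E D(\mu\|\mu')&=\tfrac1nI(S;Y|W_2)\to0,\\
\E D\big(\mu\,\|\,\cN(b_1X_{2J},a_1^2)\big)&=\tfrac1nD_{a_1^2}(V_1|W_2,S)\to0 .
\end{align*}
By Pinsker's inequality, the total variation distance between $\mu'$ and $\cN(b_1X_{2J},a_1^2)$ tends to zero in probability. Let $b_1m$ be the smallest median of $\mu'$. Then $m$ is a function of $(J,W_2,Y^{J-1})$, and $m-X_{2J}\to0$ in probability.

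Next, $b_1X_{2J}=Y_J-V_{1J}$. By (C3) and Lemma~\ref{lem:white}, each of $Y_J$ and $V_{1J}$ is within $o(1)$ in $L^2$ of a centered Gaussian variable of fixed variance. Write $[x]_K$ for $x$ clipped to the interval $[-K,K]$. It follows that
\[
\lim_{K\to\infty}\limsup\E\big(X_{2J}-[X_{2J}]_K\big)^2=0 .
\]
For fixed $K$, bounded convergence gives $[m]_K-[X_{2J}]_K\to0$ in $L^2$. The conditional mean minimizes the mean-square error, so
\[
\limsup\|X_2-\hat X\|^2\le\limsup\E\big(X_{2J}-[X_{2J}]_K\big)^2 .
\]
Letting $K\to\infty$ proves the lemma.\hfill$\blacksquare$

\end{document}
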